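# The strong closing lemma beyond γ-rigidity: integrable twists and toric pseudo-rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çineli and Seyfaddini proved the strong closing property for γ-rigid Hamiltonian diffeomorphisms. We weaken the rigidity hypothesis and allow the map to be composed with a nonlinear twist along a Hamiltonian torus action. This gives the strong closing property for the flow of any smooth function of a torus moment map, and for the boundary of any smooth star-shaped toric domain. We also prove it for non-degenerate pseudo-rotations of monotone toric manifolds that have a non-resonant elliptic fixed point.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. For a time-dependent Hamiltonian $G$, let $\varphi_G$ be its time-one map and let $\operatorname{supp}G\subset M$ be the closure of $\bigcup_t\{G_t\ne0\}$.

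Following [CS], a symplectomorphism $\psi$ has the **strong closing property** if, for every non-zero $G\ge0$ (or $G\le0$) whose support contains no periodic point of $\psi$, the map $\varphi_G\psi$ has a periodic point in $\operatorname{supp}G$. This implies Irie's version [I1, I2], in which $G$ may be replaced by $sG$ for some $s\in[0,1]$.

### Previous results

Irie's version holds for all three-dimensional Reeb flows (Irie) and all Hamiltonian diffeomorphisms of surfaces (Cristofaro-Gardiner–Prasad–Zhang, Edtmair–Hutchings); see the survey [I2]. In higher dimensions the main results are the following.

- Chaidez–Datta–Prasad–Tanny [CDPT] proved it for ellipsoids, as conjectured in [I1]. Xue [X] obtained related results using KAM normal forms.
- Çineli–Seyfaddini [CS] proved the property for *γ-rigid* maps, those with $\liminf_{k\to\infty}\gamma(\psi^k)=0$, where $\gamma$ is the spectral norm. These include elements of Hamiltonian torus actions, Anosov–Katok pseudo-rotations and, by [GG], pseudo-rotations of $\mathbb CP^n$.
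- Chaidez–Tanny [CT] treated Hofer near-periodic systems. Hamiltonian diffeomorphisms of this kind are γ-rigid.
- Çineli–Seyfaddini–Tanny [CST] created periodic orbits near heavy invariant sets, using specially chosen perturbations.

### New results

Let $c(a,H)$ be the spectral invariant of a quantum homology class $a$ over a field $\mathbb K$. We allow the coefficients to be twisted by a homomorphism $\pi_2(M)\to\mathbb K^\times$. Put
$$\gamma^*(\varphi)=\inf\{c(a,Q)+c(a^{-1},\bar Q):\ \varphi_Q=\varphi,\ a\in QH(M)\text{ invertible}\},$$
where $\bar Q$ generates the inverse flow and $\inf\emptyset=\infty$. Then $\gamma^*$ is symmetric and subadditive, and $\gamma^*\le\gamma$. Call $\rho$ **weakly rigid** if $\liminf_{k\to\infty}\gamma^*(\rho^k)=0$.

**Theorem A.** *Let $T=\mathbb R^d/\mathbb Z^d$, $d\ge0$, act effectively on $M$ with moment map $\mu:M\to\mathbb R^d$ and moment polytope $\Delta$. Let $h\in C^\infty(\mathbb R^d)$, and let $\rho$ be a symplectomorphism with $\mu\circ\rho=\mu$ that is weakly rigid over $\mathbb K$. Assume one of the following:*

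*(a) $\operatorname{Hess}h|_\Delta$ attains its maximal rank on a dense subset of $\Delta$ (for example, $h$ is real-analytic);*

*(b) $\operatorname{char}\mathbb K=2$.*

*Then $\psi=\varphi_{h\circ\mu}\,\rho$ has the strong closing property.*

The case $d=0$, $\mathbb K=\mathbb Q$ contains the main theorem of [CS]. The case $\rho=\mathrm{id}$, $\mathbb K=\mathbb F_2$ gives a statement with no Floer-theoretic hypothesis.

**Corollary B.** *For every Hamiltonian torus action on $M$ and every smooth $h$, the map $\varphi_{h\circ\mu}$ has the strong closing property.*

This is a strict extension of [CS]. Alizadeh and Shelukhin [AS] proved that, on a monotone toric manifold, $\varphi_{h\circ\mu}$ is γ-rigid only when $h$ is affine on $\Delta$. The new cases include maps with few periodic points. For instance, on $\mathbb CP^n$ take $h=\sqrt2\,\eta_1+h_0(\eta_2,\dots,\eta_n)$ with $h_0$ non-affine on $\Delta$. The resulting map is not γ-rigid, and all its periodic points lie on the coordinate hyperplanes.

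We also extend the theorem of [CDPT] from ellipsoids to all toric domains.

**Corollary C.** *Let $\Sigma\subset\mathbb C^n$ be a closed $T^n$-invariant star-shaped hypersurface, transverse to the radial vector field, with standard contact form $\lambda_0$. For every non-zero smooth $g\ge0$ on $\Sigma$ there is $s\in[0,1]$ such that $(1+sg)\lambda_0$ has a closed Reeb orbit meeting $\operatorname{supp}g$.*

Finally, weak rigidity can be verified for pseudo-rotations beyond $\mathbb CP^n$, without assuming that they come from the Anosov–Katok construction.

**Theorem D.** *Let $M$ be a monotone toric manifold. Let $\rho\in\operatorname{Ham}(M)$ have finitely many periodic points, with all iterates non-degenerate. Assume that either*

*(i) some fixed point has eigenvalues $e^{\pm2\pi i\theta_j}$ with $1,\theta_1,\dots,\theta_n$ rationally independent, or*

*(ii) $M=S^2\times S^2$.*

*Then $\rho$ is weakly rigid for suitable coefficients, and hence has the strong closing property.*

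The problem for general maps in higher dimensions remains open.

### Method

The iterates of $\psi$ carry an unbounded twist. We move it into auxiliary variables by a Lagrange multiplier, as in the theory of generating functions. We then squeeze the resulting Hamiltonian between functions whose Floer theory is Morse theory, in the spirit of [G]. A linking argument contradicts the continuation isomorphism of [CS].

## 2. Floer-theoretic input

We use the sign conventions of [CS]. We write $HF^I(H)$ for the Floer homology of contractible orbits in the action window $I$, and $H\sharp Q$ for the concatenation with time-one map $\varphi_H\varphi_Q$.

We use the standard properties of continuation maps, the pair-of-pants product and the Künneth formula. These are classical for monotone manifolds. In general they rest on virtual techniques: see [P] over $\mathbb Q$, as in [CS], and [BX2] over $\mathbb Z$. Degenerate Hamiltonians are tacitly perturbed. This shifts windows by arbitrarily small amounts, for which our estimates leave room.

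Let $N$ and $N^*$ be tori of equal dimension, with coordinates $q$ and $p$. Put
$$X=M\times N\times N^*,\qquad \omega_X=\omega\oplus\lambda\,dq\wedge dp,\qquad\lambda>0 .$$

**(F1) Continuation.** If $e\ge\int_0^1\max_X(H'_t-H_t)\,dt$, there is a map $HF^I(H)\to HF^{I+e}(H')$. These maps are functorial.

**(F2) No new orbits** [CS, §5]. Let $H\ge H'$. Suppose the graph of every contractible one-periodic orbit of $H$ or $H'$ avoids the support of $H-H'$ in $S^1\times X$. Then, after a common small perturbation, $HF^I(H)\to HF^I(H')$ is an isomorphism for every $I$.

Indeed, the two complexes have the same generators with the same actions. Constant continuation cylinders are regular, and all others strictly decrease action. So the chain map is triangular with invertible diagonal.

**(F3) Interleaving** (cf. [KS]). If $\varphi\in\operatorname{Ham}(M)$ and $\gamma^*(\varphi)<\varepsilon$, then $\varphi$ is generated by a Hamiltonian $Q$ with the following property. For every $H$ on $X$ there are maps
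$$HF^I(H)\to HF^{I+\varepsilon}(H\sharp Q)\to HF^{I+2\varepsilon}(H)$$
that commute with continuation in $H$ and whose composite is the map (F1).

To obtain them, add a constant to $Q$ so that $c(a,Q)$ and $c(a^{-1},\bar Q)$ are both less than $\varepsilon$. By the Künneth formula, the classes $a^{\pm1}\otimes[N\times N^*]$ have representatives of action less than $\varepsilon$. Multiply by these representatives.

**(F4) Slow functions.** There is $\delta_0>0$, depending only on $(M,\omega)$ and a compatible almost complex structure, with the following property. Call $S:M\times N\to\mathbb R$ *slow* if each $S(\cdot,q)$ is within $\delta_0$ of a constant in $C^3(M)$. Given finitely many slow functions, take $\lambda$ sufficiently large. Then for every window $I=(I_-,I_+)$ of length less than $\delta_0$, the group
$$H_*(\{S<I_+\},\{S<I_-\}),$$
with sublevel sets taken in $X$, is a direct summand of $HF^I(S)$. On these summands the maps (F1) are induced by inclusion.

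This is the argument of [SZ, §7]. We recall it because $\delta_0$ must be independent of $N$.

For large $\lambda$, the first three derivatives of $S$ are $O(\delta_0)$ in the product metric, whose local geometry is that of $M$ times a flat space. One-periodic orbits are therefore constant. Use slowly varying monotone homotopies. Every Floer or continuation cylinder $u$ that contributes in $I$ has energy less than $\delta_0$. Hence no bubbling occurs, and the mean value inequality gives $|du|=O(\delta_0^{1/2})$.

In a unitary trivialization, $\zeta=\partial_tu$ satisfies $|\partial_s\zeta+i\partial_t\zeta|=O(\delta_0^{1/2})|\zeta|$. Since the loops $u(s,\cdot)$ are short, the $t$-average $\bar\zeta$ satisfies $\|\bar\zeta\|_2=O(\delta_0^{1/2})\|\zeta\|_2$. Fourier series give $2\pi\|\zeta-\bar\zeta\|_2\le\|\partial_s\zeta+i\partial_t\zeta\|_2$, so $\zeta=0$.

Thus these cylinders are Morse trajectories, and they are regular for generic Morse data. The complex splits according to cappings, and the trivial cappings give the stated summand.

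## 3. Two geometric lemmas

**Lemma 1.** *There is $C$ such that $\operatorname{dist}(x,\mu^{-1}(\eta))\le C|\mu(x)-\eta|^{1/2}$ for all $x\in M$ and $\eta\in\Delta$.*

*Proof.* By compactness it suffices to treat $x$ near a given point $x_1$ and $\eta$ near $\mu(x_1)$. In the equivariant normal form at $x_1$,
$$\mu=\mu(x_1)+\zeta+\sum_j|z_j|^2w_j,$$
where $\zeta$ ranges over a linear subspace. The cone of values of $\zeta+\sum|z_j|^2w_j$ is the tangent cone of $\Delta$ at $\mu(x_1)$ [Sj].

By Hoffman's error bound for linear inequalities, we can reach the value $\eta$ by changing $\zeta$ and the non-negative numbers $|z_j|^2$ by $O(|\mu(x)-\eta|)$. Taking square roots gives the claim. ∎

The next lemma is classical [HN]. We include a proof because we need the assertion at boundary points.

**Lemma 2.** *Let $\Omega\subset\mathbb R^d$ be bounded and open. Suppose $\operatorname{rank}\operatorname{Hess}h\le\ell$ on $\Omega$, with equality at $0\in\Omega$. Let $A=\ker\operatorname{Hess}h(0)$, and let $F$ be the component of $A\cap\Omega$ containing $0$. Then $\nabla h$ is constant on $F$, and $\ker\operatorname{Hess}h=A$ at every point of $\bar F$.*

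*Proof.* Near a point of rank $\ell$, write $\nabla h=v(u(\eta))$, with $u$ a submersion to $\mathbb R^\ell$ and $v$ an embedding. The differential of $\langle\nabla h,\eta\rangle-h$ vanishes along the fibres of $u$, so this function has the form $h^*(u)$. It follows that
$$\langle\eta,\partial_jv(u)\rangle=\partial_jh^*(u).$$
Hence the leaves of the kernel foliation are open subsets of affine subspaces. Differentiating once more gives
$$\operatorname{Hess}h=VB^{-1}V^{\mathsf T},\qquad V=Dv,\qquad B_{ij}=\partial_i\partial_jh^*-\langle\eta,\partial_i\partial_jv\rangle .$$

Continuing $u$ along paths in the leaf through $0$ leaves the germs $v$ and $h^*$ unchanged. On that leaf, $V$ is therefore constant and $B$ is affine in $\eta$, hence bounded. So the Hessian has kernel exactly $A$ on the closure of the leaf. The leaf is then open and closed in $A\cap\Omega$, and equals $F$. ∎

## 4. Proof of Theorem A

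The case $G\le0$ follows from the case $G\ge0$ applied to $\bar G$ and $\psi^{-1}$. Indeed, $\varphi_{\bar G}\psi^{-1}$ is conjugate to $(\varphi_G\psi)^{-1}$ by $\varphi_G$, which preserves $\operatorname{supp}G$.

So let $G\ge0$ be non-zero, and put $Z=\operatorname{supp}G$ and $\varphi=\varphi_G\psi$. Suppose, for a contradiction, that **$Z$ contains no periodic point of $\psi$ or of $\varphi$**.

Write $\exp\xi$ for the time-one map of $\langle\xi,\mu\rangle$. It commutes with $\rho$.

### Step 1. A base point and constants

Put $Y=\Delta$ in case (a) and $Y=\mu(Z)$ in case (b). Set
$$\Omega=\operatorname{int}Y,\qquad E=\overline{\Delta\setminus Y},$$
with the convention $\operatorname{dist}(\cdot,\emptyset)=\infty$.

By Lemma 1, every point of $\mu^{-1}(E)$ is a limit of points outside $Z$, so $G$ vanishes there to infinite order. Taylor's theorem and Lemma 1 give
$$|G_t(x)|+|dG_t(x)|\le C\operatorname{dist}(\mu(x),E)^5. \tag{1}$$

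Let $O$ be the set of regular points of $\mu$ at which some $G_t$ is positive. Regular points are open and dense in $M$, so $\mu(O)$ is open, dense in $\mu(Z)$, and contained in $\Omega$. In both cases there is therefore $x_0\in O$ such that the rank of $\operatorname{Hess}h|_\Omega$ is maximal at $\mu(x_0)$. Translate so that $\mu(x_0)=0$, and let $A$ and $F$ be as in Lemma 2. Put
$$v=\nabla h(0),\qquad f=h-h(0)-\langle v,\cdot\rangle,\qquad\rho_v=\exp(v)\rho .$$
Then $\psi^k=\varphi_{kf\circ\mu}\,\rho_v^k$, and both $f$ and $df$ vanish on $F$.

For $z\in A$ near $\bar F$, the form $\operatorname{Hess}f(z)|_{A^\perp}$ is non-degenerate. Let $V^\pm(z)\subset A^\perp$ be its positive and negative eigenspaces.

Choose a neighbourhood $B$ of $x_0$, a closed interval $J\subset(0,1)$ and $c_1>0$ with $G\ge c_1$ on $J\times B$. Choose $g$ compactly supported in $B$, equal to a constant $g_0>0$ near $x_0$, with
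$$0\le g\le g_0\le\min(1,c_1|J|),\qquad\|g\|_{C^3}<\delta_0/2 .$$
Then choose $R>0$ so small that:

- the ball $\{|\eta|\le2R\}$ lies in $\Omega$ and carries a smooth section $s$ of $\mu$ with $s(0)=x_0$ and $g\circ s=g_0$;
- for $|\xi|\le2R$, we have $\exp(\xi)(\operatorname{supp}g)\subset B$ and $\|\langle\xi,\mu\rangle\|_{C^3}<\delta_0/2$;
- for some $c_2>0$, we have $f(\eta)\ge c_2|\eta|^2$ whenever $\eta\in V^+(0)$ and $|\eta|\le R$.

Fix
$$0<\delta<\tfrac12\min(\delta_0,g_0,R^2),\qquad\varepsilon=\delta/10,\qquad I=(-\delta,\delta).$$

### Step 2. The iterate

There are arbitrarily large $k$ with $\gamma^*(\rho_v^k)<\varepsilon$. To see this, take $k_i\to\infty$ such that $\gamma^*(\rho^{k_i})\to0$ and $k_iv$ converges in $T$, and let $k=k_j-k_i$ with $j\gg i\gg0$. Then $\gamma^*(\rho^k)$ is small, and $\exp(kv)$ is generated by a $C^0$-small Hamiltonian.

Fix such a $k$, large enough for the estimates below. Let $Q$ generate $\rho_v^k$ as in (F3). Put
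$$r=k^{-1/3},\qquad r'=k^{-2/5}.$$

Let $G^k$ be the concatenation $G\sharp(G\circ\psi^{-1})\sharp\cdots\sharp(G\circ\psi^{-(k-1)})$. Then
$$\varphi^k=\varphi_{G^k}\psi^k,\qquad\operatorname{supp}G^k=\bigcup_{0\le j<k}\psi^j(Z).$$
Reparametrize $G^k$ so that it vanishes near $t=0,1$, and so that the interval $J$ of the factor $G$ is traversed at constant speed during $[\varepsilon/2,1-\varepsilon/2]$. Then
$$G^k_t\ge g_0\ \text{ on }B\qquad\text{for }t\in[\varepsilon/2,1-\varepsilon/2]. \tag{2}$$

Let $m(t)$ be the maximum of $G^k_t+|\{\mu,G^k_t\}|$ on the set $\{\operatorname{dist}(\mu,E)\le7r\}$, or $0$ if this set is empty. Since $\psi$ is symplectic and preserves $\mu$, (1) gives
$$\int_0^1m(t)\,dt=O(kr^5)=O(r^2)<\min(\varepsilon,r). \tag{3}$$

### Step 3. A disc bundle

Choose a compact smooth domain $F'\subset A$ that contains the $r$-neighbourhood of $F$ in $A$ and lies in its $2r$-neighbourhood. If $A=0$, take $F'=\{0\}$. Put
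$$P=\{z+y:\ z\in F',\ y\in V^-(z),\ |y|\le r'\}.$$
Its boundary is the union of $\partial_1P=\{z\in\partial F'\}$ and $\partial_2P=\{|y|=r'\}$. Either part may be empty.

The manifold $P$ is $\mathbb K$-orientable. This is automatic in case (b). In case (a), $F=A\cap\operatorname{int}\Delta$ is convex, so $V^-$ is trivial near $F$.

The functions $f$ and $df$ vanish on the relatively open subset $F$ of $A$, so they are $O(r^5)$ on $F'$. Hence $f(z+y)\le O(r^5)-c_3|y|^2$ on $P$, with $c_3>0$ independent of $k$. For large $k$,
$$kf\le\varepsilon\ \text{ on }P,\qquad kf\le-1\ \text{ on }\partial_2P. \tag{4}$$

We claim that also
$$\eta\in\partial_1P\cap\Delta\ \Longrightarrow\ \operatorname{dist}(\eta,E)<5r. \tag{5}$$
Suppose $\eta=z+y$ violates (5), and let $B'$ be the open ball of radius $5r$ about $\eta$. Then $B'\cap\Delta\subset Y$. So the convex set $B'\cap A\cap\operatorname{int}\Delta$ lies in $A\cap\Omega$. It meets $F$, and is therefore contained in $F$.

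Since $0\in\operatorname{int}\Delta$ and $z$ is within $r'$ of $\Delta$, convexity gives $t=O(r')$ with $(1-t)z\in\operatorname{int}\Delta$. As $r'=o(r)$, this point lies in $B'$, and hence in $F$. Thus $\operatorname{dist}(z,F)=O(r')<r$, contradicting $z\in\partial F'$.

By (5), the compact sets
$$\mathcal S_1=\{(\eta,\eta')\in\Delta\times\Delta:\ \operatorname{dist}(\eta,E)\ge5r\ \text{ or }\ \operatorname{dist}(\eta',E)\le6r\},$$
$$\mathcal S_0=\{(\eta,\eta')\in\partial_1P\times\Delta:\ \operatorname{dist}(\eta',E)\ge7r\}$$
are disjoint. Let $\Delta_1$ be the closed unit neighbourhood of $\Delta$. Choose a smooth function $\sigma(\eta,\eta')\in[0,1]$ that equals $1$ near $\mathcal S_1$, vanishes near $\mathcal S_0$, and vanishes for $\eta\notin\Delta_1$.

### Step 4. The auxiliary Hamiltonians

Choose a compactly supported $\chi(\xi)\in[0,1]$ that equals $1$ near the closed ball of radius
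$$R_1=2R+k\max_{\Delta_1}|\nabla f|+\max|\partial_\eta\sigma|\cdot\max G^k.$$
Choose a compactly supported $\chi_1(\xi,\eta)$ that equals $1$ near $\operatorname{supp}\chi\times\Delta_1$. Regard its support as a subset of a large torus $T^{2d}$. Let $N=T^{2d}\times\mathbb R/4\mathbb Z$, with coordinates $q=(\xi,\eta,\tau)$.

Choose smooth functions $w$ and $\theta$ of $\tau$ such that:

- $w(-1)=1$, $w=0$ on $[0,1]$, $w(2)=-1$, and $w'\le0$ on $[-1,2]$;
- $\theta=0$ outside $(0,2)$, $\theta(1)=1$, $\theta'>0$ on $(0,1)$, and $\theta'<0$ on $(1,2)$.

Define
$$K(x,q)=\chi_1(\xi,\eta)\big(\langle\xi,\mu(x)-\eta\rangle+kf(\eta)\big)+w(\tau),$$
$$K'_t(x,q)=K(x,q)+\theta(\tau)\,\chi(\xi)\,\sigma(\eta,\mu(x))\,G^k_t\big(\exp((1-t)\xi)\,x\big).$$

**Lemma 3.** *The pair $K'\sharp Q\ge K\sharp Q$ satisfies the hypothesis of (F2), for every $\lambda$.*

*Proof.* Consider a contractible one-periodic orbit of $K'\sharp Q$. The Hamiltonian is independent of $p$, so $q$ is constant. Let $x(t)$, $t\in[0,1]$, be the $M$-component during the $K'$ phase. Then $x(0)=\rho_v^k(x(1))$, and contractibility of the $p$-component means
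$$\int_0^1\partial_qK'_t(x(t),q)\,dt=0. \tag{6}$$
If $(\xi,\eta)\notin\operatorname{supp}\chi\times\Delta_1$, then $K'=K$ near the orbit. So assume otherwise. Then $\chi_1=1$ nearby.

The $\eta$-component of (6) gives $|\xi|\le R_1$, so $\chi=1$ near $\xi$. Antisymmetry of the Poisson bracket gives
$$\partial_\xi K'_t=\mu(x(t))-\eta-(1-t)\tfrac d{dt}\mu(x(t))$$
along the orbit. Integrating, the $\xi$-component of (6) says that $\mu(x(0))=\eta$.

If $\operatorname{dist}(\eta,E)<5r$, then (3) shows that $\mu(x(t))$ stays within $r$ of $\eta$. So in all cases $(\eta,\mu(x(t)))\in\mathcal S_1$, and $\sigma=1$ near the orbit. The $\eta$-component of (6) now reads $\xi=k\nabla f(\eta)$.

Therefore $\tilde x(t)=\exp((1-t)\xi)\,x(t)$ is a trajectory of $\theta(\tau)G^k$ from $\psi^k(x(1))$ to $x(1)$. There are three cases.

- If $\theta(\tau)=0$, then $\tilde x$ is constant.
- If $0<\theta(\tau)<1$, then $\theta'\ne0$ and $w'\theta'\ge0$ at $\tau$. The $\tau$-component of (6) forces $G^k_t(\tilde x(t))\equiv0$. As $G^k\ge0$, its differential also vanishes there, so $\tilde x$ is constant.
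- If $\theta(\tau)=1$, then $x(1)$ is fixed by $\varphi^k$. Its $\varphi$-orbit avoids $Z$, and is therefore a $\psi$-orbit.

In each case $x(1)$ is periodic for $\psi$, and hence lies outside $\operatorname{supp}G^k$. So $\tilde x\equiv x(1)$, and $K'=K$ near the orbit.

For an orbit of $K\sharp Q$ with $(\xi,\eta)\in\operatorname{supp}\chi\times\Delta_1$, the analogue of (6) gives $\mu(x)=\eta$ and $\xi=k\nabla f(\eta)$ directly. The path $\tilde x$ is constant, and the same conclusion follows. ∎

### Step 5. Slow upper and lower bounds

Choose a smooth function $U_0$ on $N$ with
$$\max_xK(x,q)\le U_0(q)\le\max_xK(x,q)+\varepsilon .$$
Choose $\beta(\eta)\in[0,1]$ that vanishes on $\partial_1P$ and equals $1$ outside a small neighbourhood of it. Take the neighbourhood so small that, for $\eta$ in it, $\sigma(\eta,\mu(x))=0$ whenever $\operatorname{dist}(\mu(x),E)\ge7r$. Put
$$U_1=U_0+(\max G^k)\,\theta(\tau)\beta(\eta).$$
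Then
$$K\le U_0\le U_1,\qquad K'_t\le U_1+m(t). \tag{7}$$

Let $\nu(\xi,\eta)\in[0,1]$ equal $1$ on $\{|\xi|,|\eta|\le R\}$ and be supported in $\{|\xi|,|\eta|<2R\}$. Put
$$L=\nu\cdot\big(K+\theta(\tau)g(x)\big)-(1-\nu)\max|K| .$$
On $\operatorname{supp}\nu$ we have $\chi=1$. We also have $\sigma(\eta,\mu(x))=1$ there for all $x$, because $\operatorname{dist}(\eta,E)\ge5r$ for large $k$. By (2) and the choice of $R$, it follows that $L\le K'_t$ for $t\in[\varepsilon/2,1-\varepsilon/2]$. For all $t$ we have $L\le K'_t+1$. Hence
$$\int_0^1\max(L-K'_t)\,dt\le\varepsilon. \tag{8}$$

The functions $U_0$ and $U_1$ are independent of $x$, so they are slow. The function $L$ is slow by the choice of $g$ and $R$. Fix $\lambda$ so large that (F4) applies to all three.

### Step 6. Linking

For a point $p_0\in N^*$, consider the chain
$$\alpha=M\times\{\xi=0\}\times\Big((P\times\{0\})\cup(\partial_1P\times[0,2])\Big)\times\{p_0\},$$
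where the factor in parentheses has coordinates $(\eta,\tau)$. Orient it as part of the boundary of
$$\mathcal W=M\times\{0\}\times P\times[0,2]\times\{p_0\}.$$

On $\mathcal W$ we have $U_0\le kf+w+\varepsilon\le2\varepsilon$, by (4). The rest of $\partial\mathcal W$ consists of the parts where $\eta\in\partial_2P$ or $\tau=2$, and there $U_0\le-1+2\varepsilon<-\delta$. On $\alpha$ we have $\theta\beta=0$, so $U_1=U_0$. By (F4), $\alpha$ defines a class
$$[\alpha]\in HF^I(U_1)\quad\text{whose image in }HF^I(U_0)\text{ is zero.} \tag{9}$$

Next consider the disc
$$\mathcal D=\{(s(\eta+\xi),\xi,\eta,\tau):\ |\xi|\le R,\ \eta\in V^+(0),\ |\eta|\le R,\ |\tau|\le1\}\subset M\times N .$$
On it,
$$L=|\xi|^2+kf(\eta)+w(\tau)+\theta(\tau)g_0,$$
and all four terms are non-negative. On $\partial\mathcal D$ we have $L\ge\min(R^2,kc_2R^2,1,g_0)>2\delta$. Intersection with $\mathcal D\times N^*$ therefore defines a linear functional on
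$$H_*(\{L<\delta+4\varepsilon\},\{L<-\delta+4\varepsilon\}).$$

Since $P\cap V^+(0)=\{0\}$, the chain $\alpha$ meets $\mathcal D\times N^*$ only at $(x_0,0,0,0,p_0)$. The dimensions are complementary and the intersection is transverse, because
$$\mathbb R^d=A\oplus V^-(0)\oplus V^+(0).$$
By (F4),
$$\text{the image of }[\alpha]\text{ in }HF^{I+4\varepsilon}(L)\text{ is non-zero.} \tag{10}$$

### Step 7. The contradiction

By (3) and (7), $[\alpha]$ has an image $\alpha'\in HF^{I+\varepsilon}(K')$. By (9) and functoriality, $\alpha'$ maps to zero in $HF^{I+\varepsilon}(K)$.

Let $\alpha''\in HF^{I+2\varepsilon}(K'\sharp Q)$ be the image of $\alpha'$ under (F3). It maps to zero in $HF^{I+2\varepsilon}(K\sharp Q)$. That map is an isomorphism by Lemma 3 and (F2), so $\alpha''=0$.

By (F3) again, $\alpha'$ maps to zero in $HF^{I+3\varepsilon}(K')$. By (8), $[\alpha]$ then maps to zero in $HF^{I+4\varepsilon}(L)$. This contradicts (10) and proves Theorem A. ∎

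Corollary B follows after dividing the torus by the kernel of the action.

## 5. Proof of Corollary C

We adapt the reduction in [CS, §6]. Write $\Sigma=\{H=1\}$, with $H$ homogeneous of degree two and $T^n$-invariant. Extend $g$ to be constant on rays. Radial projection identifies $(\Sigma,(1+sg)\lambda_0)$ with $\Sigma_s=\{H=1+sg\}$.

Choose a non-zero function $s:(0,\infty)\to[0,1]$ supported in $(1,2)$. Take it so $C^1$-small that $c\mapsto c(1+s(c)g(z))$ has positive derivative for every $z$. Define $H'$ by
$$H=H'\cdot\big(1+s(H')\,g\big).$$
Then $H'\le H$, and every level set of $H'$ is a dilate of some $\Sigma_s$. The set $S=\operatorname{supp}(H'-H)$ is non-empty and compact. It lies in the shell $\{1<H<2\}$ and in the cone over $\operatorname{supp}g$.

Embed a large ball equivariantly in a rescaled $\mathbb CP^n$. Extend $H$ from the shell to a smooth invariant function on $\mathbb CP^n$. This function has the form $h\circ\mu$ with $h$ smooth [Sc]. Extend $H'$ by the same function.

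We have $\varphi_{H'}=\varphi_G\varphi_H$, where, up to time reparametrization,
$$G_t=(H'-H)\circ\varphi_H^{t-1}\le0,\qquad\operatorname{supp}G=\bigcup_{t\in[0,1]}\varphi_H^t(S).$$
By Corollary B, either $H$ or $H'$ has a closed orbit meeting $\operatorname{supp}G$. An orbit that avoids $S$ is an orbit of $H$, and so avoids $\operatorname{supp}G$. Hence the closed orbit meets $S$. A dilate of it is the required Reeb orbit on some $\Sigma_s$. ∎

## 6. Proof of Theorem D

Write $[\omega]=2\kappa c_1$ and $b=\dim H_*(M;\mathbb Q)$. Bai and Xu [BX1] proved that a non-degenerate Hamiltonian diffeomorphism of a toric manifold with more than $b$ fixed points has infinitely many periodic points. So every $\rho^k$, $k\ne0$, has the same $b$ fixed points, and its Floer differential vanishes.

### Step 1. Coefficients

Split $H_2(M;\mathbb Z)=\ker c_1\oplus\mathbb Z$, and let $\mathbb K$ be the fraction field of $\mathbb Q[\ker c_1]$. Twist by the projection to $\ker c_1\subset\mathbb K^\times$. The graded Novikov ring is then $\Lambda=\mathbb K[q^{\pm1}]\supset\mathbb Q[H_2]$.

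*Every non-zero homogeneous element of $QH(M)=H_*(M)\otimes\Lambda$ is invertible.*

To see this, use Batyrev's presentation, valid for Fano toric manifolds [Gi, MT]. The quantum ring over $\mathbb Q[H_2]$ is generated by the toric divisors $d_i$. They are invertible and satisfy the usual linear relations, together with $\prod_i d_i^{\,d_i\cdot C}=e^C$ for $C\in H_2$.

This ring is thus a quotient of the domain $\operatorname{Sym}(H^2(M;\mathbb Q))[d_i^{-1}]$. It is also finite and free over $\mathbb Q[H_2]$, so the two rings have the same Krull dimension and must coincide. Hence $QH(M)$ is a graded domain of finite rank over the graded field $\Lambda$, which proves the assertion.

### Step 2. Normalized spectral invariants

We use the action–index comparison of [GG]. Let $H_1$ generate $\rho$. For $k>0$ let $H_k$ be its $k$-fold concatenation and $H_{-k}=\bar H_k$. Put $H_0=0$. For homogeneous $a\ne0$, set
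$$e_k(a)=c(a,H_k)-\kappa(\deg a-2n).$$
Then $e_{k+l}(aa')\le e_k(a)+e_l(a')$.

For $k\ne0$, the number $e_k(a)$ is the maximum, over the fixed points $x$ occurring in $a$, of
$$e_k(x)=\mathcal A(x^k)-\kappa\big(\mathrm{CZ}(x^k)-n\big)=k\big(\mathcal A(x)-\kappa\iota(x)\big)+\kappa\delta_k(x).$$
Here $\mathcal A$ is the action, $\iota$ is the mean index, and
$$\delta_k(x)=k\iota(x)-\mathrm{CZ}(x^k)+n\in(0,2n),\qquad\delta_{-k}=2n-\delta_k .$$
The numbers $e_k(x)$ and $\delta_k(x)$ do not depend on cappings. For $k=0$ the same description holds with a homogeneous basis of $H_*(M)$ in place of the fixed points, and with $e_0=\kappa(2n-\deg)\in[0,2n\kappa]$ on that basis.

Put $D_k=\sum_xe_k(x)$. Poincaré duality gives $D_0=\kappa nb$. For every homogeneous $\Lambda$-basis $a_1,\dots,a_b$,
$$D_k\le\sum_ie_k(a_i), \tag{11}$$
because some term of the change-of-basis determinant is non-zero. Every non-zero homogeneous element belongs to a basis attaining equality: substitute it for a generator realizing its maximum.

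By invertibility, $e_k(a')\le e_k(a)+e_0(a'a^{-1})\le e_k(a)+2n\kappa$ for all non-zero homogeneous $a,a'$. Letting $k\to\infty$ shows that $\mathcal A(x)-\kappa\iota(x)$ is independent of $x$. Add a constant to $H_1$ to make it zero. Then $D_k$ is bounded, and $D_k+D_{-k}=2D_0$.

### Step 3. The identity $D_k=D_0$

We use Shelukhin's Smith inequality [Sh, Theorem D]; see also [AL, Theorem 5.3]. On a closed spherically monotone manifold, if $\phi$ is Hamiltonian and $\phi^p$ has finitely many fixed points, then
$$\beta_{\rm tot}(\phi^p)\ge p\,\beta_{\rm tot}(\phi).$$
Here $\beta_{\rm tot}$ is the total length of the finite bars over $\mathbb F_p$, counted modulo recapping. Fix an odd prime $p$ and an integer $k\ne0$.

Take a Morse function $f_0$ on $T^2$ with one minimum, three saddles, two maxima and distinct critical values. Its barcode has exactly one finite bar, from a saddle $u_-$ to a maximum $u_+$. Let $\chi_0:T^2\to[0,1]$ equal $1$ near $u_+$ and $0$ near the other critical points. On $M\times T^2$, put
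$$W=\chi_0H_k+(1-\chi_0)H_{-k}+Cf_0 .$$
First take $C$ large, and then take the area of $T^2$ large.

Let $j\in\{1,p\}$. Away from the critical points of $f_0$, the $T^2$-velocity is small and dominated by $CX_{f_0}$, so no orbit closes in time $j$. Near the critical points the system is a product. Hence $\varphi_W^j$ has exactly $6b$ fixed points $(x,u)$, with $x\in\operatorname{Fix}\rho$ and $u\in\operatorname{Crit}f_0$, all non-degenerate. Its Floer homology has rank $4b$, so it has $b$ finite bars modulo recapping.

By stability, its graded barcode is within $O(1)$ of that of $jCf_0$, uniformly in $C$. A generator over $u$ of degree $i$ has action $jCf_0(u)+\kappa i+O(1)$. So for large $C$ the finite bars pair the generators over $u_-$ with those over $u_+$.

Paired generators differ by one in degree, and so do $u_-$ and $u_+$. Their $M$-components therefore have equal index. Summing the bar lengths gives
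$$\beta_{\rm tot}(\varphi_W^j)=jbC\big(f_0(u_+)-f_0(u_-)\big)+D_{jk}-D_{-jk}.$$
The Smith inequality yields $D_{pk}-D_{-pk}\ge p(D_k-D_{-k})$. Since $D_k$ is bounded, iteration forces $D_k\le D_{-k}$. This holds for both signs of $k$, so $D_k=D_{-k}=D_0$.

### Step 4. Weak rigidity

Let $x$ be a fixed point, $k\ne0$, and $a$ the class of a capping of $x^k$. Then $e_k(a)=\kappa\delta_k(x)$. Choose a homogeneous basis $a_1=a^{-1},a_2,\dots,a_b$ with $\sum_ie_{-k}(a_i)=D_{-k}=D_0$. Apply (11) to the basis $(aa_i)$, whose first element is the unit:
$$D_0\le\sum_{i\ge2}e_0(aa_i)\le(b-1)\,e_k(a)+D_0-e_{-k}(a^{-1}).$$
Since $\deg a+\deg a^{-1}=4n$, we conclude that
$$\gamma^*(\rho^k)\le e_k(a)+e_{-k}(a^{-1})\le b\,\kappa\,\delta_k(x). \tag{12}$$

In case (i), with suitable signs for the $\theta_j$, we have $\delta_k(x)=2\sum_j(k\theta_j-\lfloor k\theta_j\rfloor)$. By Kronecker's theorem this tends to zero along a subsequence.

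In case (ii), choose arbitrarily large $k$ for which all the numbers $k\iota(x)$ are close to $4\mathbb Z$. Some capped orbit $x^k$ has index $2$, because the fundamental class is represented. The minimal Chern number is $2$, so $\delta_k(x)\in(0,4)$ is close to $0$ or to $4$. Thus $\delta_k(x)$ or $\delta_{-k}(x)$ is small.

In both cases (12) and the symmetry of $\gamma^*$ show that $\rho$ is weakly rigid. Theorem A with $d=0$ completes the proof. ∎
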